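\documentclass[12pt]{amsart}
\usepackage{amsthm,mathtools,amssymb,enumerate,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\seq}{\subseteq}
\newcommand{\iseq}{\trianglelefteq}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\clqed}{\hfill$\dashv_{\text{\scriptsize claim}}$\medskip}

\title{Trees, ladders, and the exponent in analytic stable regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a recent theorem of Terry, a binary relation that omits ladders of length $k$ omits trees of height polynomial in $k$. We show that this fails for $[0,1]$-valued functions, whatever constant factor $\lambda$ is allowed between the scale of the tree and the scale of the ladder. We also find the true rate of growth whenever $m=\lfloor\lambda\rfloor$ is even: the height needed to force a ladder of length $k$ is $\exp(\Theta(k))$ if $m=2$, and $\exp((\log k)^{m/(m-2)+o(1)})$ if $m\geq 4$. The same rates govern the optimal exponent of $1/\e$ for partitions of a stable function into good sets. In the analytic stable regularity lemma with oscillation $\lambda\delta$, the exponent is superpolynomial in $k$ for every $\lambda$, and is $\exp((\log k)^{1+\Theta(1/\lambda)})$ for $\lambda\geq 8$.
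\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}
Stability is defined by omitting ladders, but it is usually applied by omitting trees. The cost of passing from one to the other appears as the exponent of $1/\e$ in stable regularity lemmas. In this paper we study that cost for real-valued functions, where it turns out to behave quite differently than for graphs. We begin with the earlier work. The main results are in Subsections \ref{sec:main} and \ref{sec:mainreg}.

\subsection{Trees and ladders for graphs}
Shelah \cite{Sh} proved that a binary relation with no long ladders has no tall trees, and Hodges \cite{Ho} gave a bound on the height which is exponential in the length $k$ of the omitted ladder. This is the source of the bound $(1/\e)^{2^{O(k)}}$ in the stable regularity lemma of Malliaris and Shelah \cite{MS}. Terry \cite{Te} has now replaced Hodges' bound by $O(k^6)$, and has announced $O(k\log^2k)$. Thus $k$-stable graphs have regular partitions with $(1/\e)^{\mathrm{poly}(k)}$ parts and no irregular pairs. See Coregliano and Jeronimo \cite{CJ} for bounds on the number of parts in terms of the height of trees.

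\subsection{Trees and ladders for functions}
We use the definitions of Conant and Terry \cite{CT1,CT2}.

\begin{definition}
Fix $f\colon X\times Y\to[0,1]$ and $\delta>0$.
\begin{enumerate}[$(1)$]
\item A \emph{$(k,\delta)$-ladder} is given by $x_i\in X$, $y_i\in Y$, and $r_i\in[0,1]$, for $i\in[k]$, with $f(x_i,y_j)\geq r_i+\delta$ when $i\leq j$ and $f(x_i,y_j)\leq r_i$ when $i>j$.
\item A \emph{$(t,\delta)$-tree} is given by $x_\sigma\in X$ and $r_\sigma\in[0,1]$ for $\sigma\in\{0,1\}^{<t}$, and $y_\eta\in Y$ for $\eta\in\{0,1\}^t$, with $f(x_\sigma,y_\eta)\leq r_\sigma$ when $\eta$ extends $\sigma0$ and $f(x_\sigma,y_\eta)\geq r_\sigma+\delta$ when $\eta$ extends $\sigma1$.
\end{enumerate}
The function $f$ \emph{admits} or \emph{omits} such configurations according to whether one exists.
\end{definition}

In learning theory, trees define sequential fat-shattering dimension, and ladders with all $r_i$ equal define fat-threshold dimension. Ladders were extracted from trees by Daskalakis and Golowich \cite{DG} and by Anderson and Benedikt \cite{AB}. The best bound we know of is the following.

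\begin{theorem}[{Conant \& Terry \cite[Theorem 1.11]{CT1}}]\label{thm:CT}
Any function admitting a $(\binom{2k}{k}-1,2\delta)$-tree admits a $(k,\delta)$-ladder.
\end{theorem}

The change of scale is necessary \cite[Proposition 3.4]{CT1}, so it is natural to treat it as a parameter. For $\lambda\geq2$, let $T_\lambda(k)$ be the least $t$ such that, for all $\delta>0$, every function admitting a $(t,\lambda\delta)$-tree admits a $(k,\delta)$-ladder. Then $T_\lambda(k)$ is nonincreasing in $\lambda$, and $T_\lambda(k)<4^k$. In view of \cite{Te}, one might expect $T_\lambda$ to be polynomial, at least for large $\lambda$.

\subsection{The growth of $T_\lambda$}\label{sec:main}
Our first main result shows that $T_\lambda$ is never polynomial, and that its order of growth changes infinitely often as $\lambda$ increases.

\begin{theorem}\label{thm:main}
Fix an integer $s\geq1$ and a real $\lambda\geq 2$. Let $k$ be sufficiently large in terms of $s$.
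\begin{enumerate}[$(a)$]
\item If $\lambda\geq 2s+2$ then $\log T_\lambda(k)\leq O_s\big((\log k)^{1+1/s}\big)$.
\item If $\lambda<2s+3$ then $\log T_\lambda(k)\geq\Omega_s\big((\log k)^{1+1/s}/(\log\log k)^{1/s}\big)$.
\item If $\lambda<3$ then $\log T_\lambda(k)\geq\Omega(k)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:sharp}
Set $m=\lfloor\lambda\rfloor$. If $m=2$ then $T_\lambda(k)=\exp(\Theta(k))$. If $m\geq4$ is even then
\[
T_\lambda(k)=\exp\Big((\log k)^{\frac{m}{m-2}+o(1)}\Big).
\]
\end{corollary}

Part $(a)$ also bears on duality. Write $f^{opp}(y,x)=f(x,y)$. Trees in $f$ and in $f^{opp}$ are related by a double exponential in \cite[Corollary 1.13]{CT1}, while Hatami and Lalov \cite{HL} obtain a single exponential for graphs. With a larger loss of scale, we come close to the latter.

\begin{corollary}
Fix $s,d\geq1$ and $0<\gamma<1$. If $f^{opp}$ omits $(d,\delta)$-trees, then $f$ omits $(t,(2s+2)(\delta+\gamma))$-trees for some $t$ with $\log t\leq O_s((d+\log(1/\gamma))^{1+1/s})$.
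\end{corollary}
\begin{proof}
By pigeonhole, a $(\lceil1/\gamma\rceil2^d,\delta+\gamma)$-ladder for $f$ contains a $(2^d,\delta)$-ladder with all $r_i$ equal. Its reversal is a ladder for $f^{opp}$, which yields a $(d,\delta)$-tree \cite[Appendix A.2]{CT1}. Now apply Theorem \ref{thm:main}$(a)$.
\end{proof}

\subsection{The exponent in analytic stable regularity}\label{sec:mainreg}
A function on a finite set is \emph{$\e$-almost $\delta$-constant} if, after deleting less than an $\e$ fraction of its domain, any two of its values differ by less than $\delta$. Given $f\colon X\times Y\to[0,1]$, we apply this term to a pair $(A,B)$ when it holds of $f|_{A\times B}$. A set $A\seq X$ is \emph{$(\delta,\e)$-good} if $f(\cdot,y)|_A$ is $\e$-almost $\delta$-constant for every $y\in Y$, and similarly for subsets of $Y$.

Chavarria, Conant, and Pillay \cite{CPC} proved a qualitative regularity lemma for stable functions. Conant and Terry \cite{CT2} made it quantitative: if $f$ and $f^{opp}$ omit $(k,\delta)$-ladders, then $(9/\e)^{4^k}$ parts suffice to make all pairs $\e$-almost $4\delta$-constant. Our second main result describes how far the exponent $4^k$ can be lowered when $4\delta$ is replaced by a larger multiple of $\delta$.

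\begin{theorem}\label{thm:reg}
Fix $s\geq1$ and let $k$ be sufficiently large in terms of $s$.
\begin{enumerate}[$(a)$]
\item There is $E\leq\exp(O_s((\log k)^{1+1/s}))$ with the following property. Suppose $0<\e<1$, $X$ and $Y$ are finite, and both $f\colon X\times Y\to[0,1]$ and $f^{opp}$ omit $(k,\delta)$-ladders. Then $X$ and $Y$ have partitions into at most $(9/\e)^E$ parts such that all parts are $((2s+2)\delta,\e)$-good and all pairs are $\e$-almost $(4s+4)\delta$-constant.
\item There is $E\geq\exp(\Omega_s((\log k)^{1+1/s}/(\log\log k)^{1/s}))$ with the following property. Suppose $0<\lambda<2s+3$, $0<\delta\leq1/\lambda$, and $\e$ is sufficiently small in terms of $k$ and $s$. Then there are arbitrarily large finite sets $V$ and symmetric functions $f\colon V\times V\to[0,1]$ omitting $(k,\delta)$-ladders such that:
\begin{enumerate}[$(i)$]
\item every partition of $V$ into $(\lambda\delta,\e)$-good sets has at least $(1/\e)^E$ parts;
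\item if $\mathcal P$ and $\mathcal Q$ are partitions of $V$ and all pairs in $\mathcal P\times\mathcal Q$ are $\e$-almost $\lambda\delta$-constant, then $|\mathcal P|,|\mathcal Q|\geq(1/\e)^E$.
\end{enumerate}
\item For $\lambda<3$, part $(b)$ holds with $E\geq\exp(\Omega(k))$.
\end{enumerate}
\end{theorem}

So the optimal exponent for partitions into $(\lambda\delta,\e)$-good sets grows at the rate in Corollary \ref{cor:sharp} (for $m=2$ the upper bound is from \cite{CT2}). For $\e$-almost $\lambda\delta$-constant pairs with $\lambda\geq8$, it is $\exp((\log k)^{1+\Theta(1/\lambda)})$. At the oscillation $4\delta$ of \cite{CT2}, it is at least $k^{\Omega(\log k/\log\log k)}$. As in \cite{CT2}, the partitions in $(a)$ are $f$-definable, and the conclusion about pairs also holds with equipartitions when $X$ and $Y$ are large.

\begin{remark}
We do not determine the growth of $T_\lambda$ when $\lfloor\lambda\rfloor$ is odd. In that case Theorem \ref{thm:main} only places it between the rates for the two neighboring even integers. We also leave open the $\log\log k$ factor, and the constant in $\Theta(1/\lambda)$ for pairs.
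\end{remark}

\subsection{Methods}
For the upper bound, we first show that in a tall tree with no long ladders, a leaf which leaves a typical branch at a typical level takes both very small and very large values on the rest of that branch. This lets us split the levels of the tree into a ``low'' set and a ``high'' set while losing few of them, and then build ladders recursively on both sides. The splitting step is an iteration of tail bounds in the spirit of Rudelson and Vershynin \cite{RV}, from whom we also take the term ``separating tree''. Gluing ladders from the two sides of a node, after passing to a class of a small partition of the leaves, is also a theme of \cite{Te}. For functions, such partitions are supplied by a theorem of Alon, Hanneke, Holzman, and Moran \cite{AHHM}, as in \cite{AMMSW}, but they control values only up to one unit of scale. We pay this unit once, and do all of the gluing exactly by dependent random choice (see \cite{FS}).

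The lower bound is a random construction in which these tail bounds are nearly tight. It combines a lexicographic power, as in Abbott's construction for Ramsey numbers \cite{Ab}, with an independent sparse layer.

\subsection{Notation and conventions}
Both $\exp$ and $\log$ have base $2$, and $[n]=\{1,\ldots,n\}$. For strings, $\sigma\iseq\tau$ means that $\tau$ extends $\sigma$, $y|j$ is the prefix of $y$ of length $j$, and $y\wedge z$ is the longest common prefix of $y$ and $z$. If $A$ is a set of strings then $A_\sigma=\{y\in A:\sigma\iseq y\}$. Intervals of levels are intervals of integers.

\subsection{Outline}
Section \ref{sec:int} reduces the problem to integer-valued functions. Theorem \ref{thm:main}$(a)$ is proved in Section \ref{sec:upper}, and parts $(b)$ and $(c)$ in Section \ref{sec:lower}. Section \ref{sec:reg} contains the proof of Theorem \ref{thm:reg}.

\section{Integer-valued functions}\label{sec:int}

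\begin{definition}
Fix $F\colon X\times Y\to\{0,\ldots,M\}$. For an integer $0\leq r\leq M-2$, an \emph{$r$-ladder of length $k$} is given by $x_1,\ldots,x_k\in X$ and $y_1,\ldots,y_k\in Y$ with $F(x_i,y_j)\geq r+2$ for $i\leq j$ and $F(x_i,y_j)\leq r$ for $i>j$. We call $F$ \emph{$k$-stable} if it has no $r$-ladder of length $k$ for any $r$.

We call $F$ a \emph{tree function of height $t$} if $X=\{0,1\}^{<t}$ (the \emph{nodes}), $Y=\{0,1\}^t$ (the \emph{leaves}), $F(\sigma,y)=0$ whenever $\sigma0\iseq y$, and $F(\sigma,y)=M$ whenever $\sigma1\iseq y$.
\end{definition}

\begin{lemma}\label{lem:round}
Fix an integer $M\geq3$.
\begin{enumerate}[$(a)$]
\item If some function admits a $(t,(M-1)\delta)$-tree and omits $(k,\delta)$-ladders, then there is a $k$-stable tree function of height $t$ with values in $\{0,\ldots,M\}$.
\item If $F\colon X\times Y\to\{0,\ldots,M\}$ is $k$-stable, $0<\lambda<M$, and $0<\delta\leq1/\lambda$, then $\lambda\delta F/M$ omits $(Mk,\delta)$-ladders.
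\end{enumerate}
\end{lemma}
\begin{proof}
Part $(a)$. Given $\sigma$ and $\eta$, put $u=(f(x_\sigma,y_\eta)-r_\sigma)/\delta$. Let $F(\sigma,\eta)$ be $0$ if $u\leq0$, be $\lceil u\rceil$ if $0<u<M-1$, and be $M$ otherwise. For $0\leq r\leq M-2$, $F(\sigma,\eta)\leq r$ implies $u\leq r$, and $F(\sigma,\eta)\geq r+2$ implies $u\geq r+1$. So an $r$-ladder of length $k$ for $F$ gives a $(k,\delta)$-ladder for $f$ with values $r_\sigma+r\delta$.

Part $(b)$. Put $u=\lambda\delta/M<\delta$. In an $(Mk,\delta)$-ladder for $uF$, we have $F(x_i,y_j)\geq\lfloor r_i/u\rfloor+2$ for $i\leq j$ and $F(x_i,y_j)\leq\lfloor r_i/u\rfloor$ for $i>j$. Some $k$ indices share the value of $\lfloor r_i/u\rfloor$, contradicting $k$-stability.
\end{proof}

Say that $y,y'\in Y$ \emph{disagree} at $x$ if $|F(x,y)-F(x,y')|\geq2$. We will use \cite[Theorem 12]{AHHM}, which states the following. Suppose $q\geq 2$ and $\mathcal H\seq\{0,1,*\}^q$, and there is no set of $k$ coordinates on which $\mathcal H$ realizes all of $\{0,1\}^k$. Then there is a subset of $\{0,1\}^q$ of size $q^{O(k\log q)}$ containing a completion of each member of $\mathcal H$.

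\begin{lemma}\label{lem:cover}
Suppose $F$ is $k$-stable, $q\geq2$, and $Q\seq X$ has size at most $q$. Then $Y$ can be partitioned into $\exp(O_M(k\log^2q))$ classes so that no two elements of a class disagree at a point of $Q$.
\end{lemma}
\begin{proof}
For each $r$, associate to $y$ the vector on $Q$ which is $0$ where $F(\cdot,y)\leq r$, is $1$ where $F(\cdot,y)\geq r+2$, and is $*$ elsewhere. By $k$-stability, the quoted theorem applies. Choose a completion for each $y$ and $r$, and classify $y$ by its $M-1$ completions.
\end{proof}

\section{Extracting ladders from trees}\label{sec:upper}

In this section we prove Theorem \ref{thm:main}$(a)$.

\subsection{Coherent subtrees}
A tree function of height $t$ is \emph{coherent} if leaves $z$ and $z'$ never disagree at $y|j$ when $|y\wedge z|=|y\wedge z'|<j<t$. Our first goal is to obtain coherence at polynomial cost.

Let $A$ be a nonempty set of leaves. Its \emph{branching nodes} are the nodes $y\wedge z$ for distinct $y,z\in A$. Give a branching node $\sigma$ the weight
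\[
w_A(\sigma)=\frac{|A_\sigma|}{|A|}\,\mathrm{H}\left(\frac{|A_{\sigma0}|}{|A_\sigma|}\right),
\]
where $\mathrm H$ is binary entropy, and give other nodes weight $0$. By the chain rule for entropy, the total weight is $\log|A|$.

\begin{lemma}\label{lem:prune}
For any set $S$ of nodes, there is a nonempty $A'\seq A$ with all of its branching nodes in $S$ and with $\log|A'|\geq w_A(S)$.
\end{lemma}
\begin{proof}
We use induction on $|A|$, the case $|A|=1$ being trivial. Let $\sigma$ be the shortest branching node. For $i\in\{0,1\}$, put $p_i=|A_{\sigma i}|/|A|$ and $c_i=w_{A_{\sigma i}}(S)$, and apply the induction hypothesis to $A_{\sigma i}$. If $\sigma\notin S$, take the larger of the two resulting sets. If $\sigma\in S$, take their union, and use $\log(2^{c_0}+2^{c_1})\geq \mathrm H(p_0)+p_0c_0+p_1c_1$.
\end{proof}

\begin{lemma}\label{lem:coherent}
Suppose $t\geq k$ and $t$ is sufficiently large in terms of $M$. If there is a $k$-stable tree function of height $t^5$, then there is a coherent one of height $t$.
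\end{lemma}
\begin{proof}
Set $h=t^5$. A \emph{copy of height $0$} is a set consisting of one leaf. A \emph{copy of height $i+1$} is a union $U_0\cup U_1$ of two copies of height $i$, consisting of extensions of $\sigma0$ and $\sigma1$ respectively for some $\sigma$, such that no two leaves in one of them disagree at a branching node of the other. The restriction of $F$ to the branching nodes and leaves of a copy is a coherent tree function. So it suffices to find $C\leq O_M(1)$ such that, for $i\leq t$, any set $A$ of leaves with $\log|A|\geq Ct^3i$ contains a copy of height $i$.

Assume this for some $i<t$, and suppose $\log|A|\geq Ct^3(i+1)$. Starting at the root and always moving to the child containing more of $A$, we meet a node $\sigma$ such that $A^0=A_{\sigma0}$ and $A^1=A_{\sigma1}$ both have size at least $|A|/2h$. Call two leaves \emph{far} if the nodes where they disagree have $w_{A^1}$-weight at least $4^{-t}$. There is a set $Q$ of at most $q=2h^24^t$ nodes such that every far pair disagrees somewhere in $Q$. Indeed, $q$ nodes sampled in proportion to weight miss a given far pair with probability at most $e^{-2h}$, and there are at most $4^h$ pairs.

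Apply Lemma \ref{lem:cover} to $Q$ and take the largest class in $A^0$. Since $\log q\leq O(t)$, this lowers $\log|A^0|$ by $O_M(t^3)$. So, for suitable $C$, the class contains a copy $U_0$ of height $i$. No pair in $U_0$ is far, and hence the nodes where some pair in $U_0$ disagrees have total weight at most $1$. By Lemma \ref{lem:prune}, some subset of $A^1$ of size at least $|A^1|/2$ branches at none of these nodes. Apply Lemma \ref{lem:cover} to the branching nodes of $U_0$, and take the largest class in this subset. It contains a copy $U_1$ of height $i$, and $U_0\cup U_1$ is a copy of height $i+1$.
\end{proof}

\subsection{Small and large values along a branch}
For the rest of this section, fix $s\geq1$ and $M=2s+3$, and let $k$ be sufficiently large. Set
\[
D=(2k)^{2s},\qquad\theta=\frac1{8k^2D},\qquad K=(\log(1/\theta))^{1/s},\qquad N=\lceil D^K\theta^{-2}\rceil,
\]
\[
L=N^6,\qquad W=N^8,\qquad t=2NW,\qquad R=\lceil3k\log t\rceil.
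\]
Note that $\log t\leq O_s((\log k)^{1+1/s})$, and so $4R\leq1/\theta$. By Lemmas \ref{lem:round}$(a)$ and \ref{lem:coherent}, Theorem \ref{thm:main}$(a)$ will follow once we reach a contradiction from the following assumption:
\begin{center}
$F$ is a coherent $k$-stable tree function of height $t$.
\end{center}

Call a leaf $y$ \emph{exceptional} if there are levels $a_1<\ldots<a_k<a_{k+1}=t$, leaves $z_1,\ldots,z_k$ with $|y\wedge z_l|=a_l$, and sets $Q_l\seq(a_l,a_{l+1})$ of size $R$, such that $F(y|j,z_l)\leq M-3$ whenever $l\leq l'$ and $j\in Q_{l'}$. This definition puts no condition on the direction in which $y$ turns at the levels in $Q_l$.

\begin{lemma}\label{lem:exceptional}
At most a quarter of the leaves are exceptional.
\end{lemma}
\begin{proof}
Given $a_1<\ldots<a_k<a_{k+1}=t$, an index $i\in[k+1]$, and levels $j_l\in(a_l,a_{l+1})$ for $i\leq l\leq k$, let $E(\bar a;j_i,\ldots,j_k)$ be the set of leaves $p$ such that, for $i\leq l\leq k$,
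\[
(p|j_l)1\iseq p,\quad\text{and}\quad F(p|j_l,z)\leq M-2\text{ whenever }|p\wedge z|\in\{a_1,\ldots,a_l\}.
\]
There are at most $(k+1)t^{2k}$ such sets. Those with $i=1$ are empty. For if $p$ belonged to one, then the nodes $p|j_1,\ldots,p|j_k$ and any leaves $z'_1,\ldots,z'_k$ with $|p\wedge z'_l|=a_{l+1}$ would form an $(M-2)$-ladder.

For such a set $E$, call a node \emph{forced} if exactly one of its children has an extension in $E$. To reach a further forced node, a branch must follow that child. So a random leaf has $R$ or more forced prefixes with probability at most $2^{1-R}$. Therefore at least three quarters of the leaves have fewer than $R$ forced prefixes for every $E$. Suppose such a leaf $y$ is exceptional, with witnesses as above.

By downward induction on $i$, we find $j_i,\ldots,j_k$ such that $y|a_i$ has an extension in $E_i=E(\bar a;j_i,\ldots,j_k)$. For $i=k+1$ this holds since $E_{k+1}$ contains every leaf. Suppose it holds for $i+1$. Choose $j_i\in Q_i$ so that $y|j_i$ is not forced for $E_{i+1}$. As $y|j_i$ has an extension in $E_{i+1}$, so do both of its children. Fix $p\in E_{i+1}$ extending $(y|j_i)1$. If $|p\wedge z|=a_l$ with $l\leq i$, then $|y\wedge z|=a_l$, and coherence gives
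\[
F(p|j_i,z)=F(y|j_i,z)\leq F(y|j_i,z_l)+1\leq M-2.
\]
Thus $p\in E_i$. In the end $E_1$ is nonempty, a contradiction.
\end{proof}

For $i\in[N]$, set $I_i=[(2i-2)W,(2i-1)W)$ and $J_i=[(2i-1)W,2iW)$. All but an $N2^{-W}$ fraction of the leaves turn in direction $0$ somewhere in each $J_i$. By pigeonhole, we may fix levels $j_i\in J_i$ and a set $Y^*$ of non-exceptional leaves such that
\[
|Y^*|\geq2^{t-1}W^{-N}\geq2^{t-L},\quad\text{and}\quad (y|j_i)0\iseq y\text{ for all }y\in Y^*\text{ and }i\in[N].
\]
For leaves $y$ and $z$, define $u_{y,z}(i)=F(y|j_i,z)$. A function $u$ is \emph{spread} on $G\seq[N]$ if
\[
|\{i\in G:u(i)\leq1\}|\geq\theta|G|\quad\text{and}\quad|\{i\in G:u(i)\geq M-2\}|\geq\theta|G|.
\]
Write $G_{>i}$ for the set of elements of $G$ greater than $i$.

\begin{lemma}\label{lem:spread}
Suppose $G\seq[N]$ and $|G|\geq R/\theta$. Then there is $G^*\seq G$ of size $2k$ such that:
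\begin{enumerate}[$(i)$]
\item $|G_{>i}|\geq(1-1/D)|G|$ for all $i\in G^*$;
\item for each $y\in Y^*$ there is $i\in G^*$ such that $u_{y,z}$ is spread on $G_{>i}$ for every leaf $z$ with $|y\wedge z|\in I_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $m=\lceil2k\theta|G|\rceil$, so that $2k(m+1)\leq8k^2\theta|G|=|G|/D$. Divide the first $2k(m+1)$ elements of $G$ into $2k$ consecutive groups of equal size, and let $G^*$ consist of the first element of each group. Then $(i)$ holds.

Suppose $(ii)$ fails for $y$. Then there are $i_1<\ldots<i_k$ in $G^*$ and leaves $z_l$ with $|y\wedge z_l|\in I_{i_l}$ such that the functions $u_{y,z_l}$ all violate the same one of the two inequalities, each on its own set $G_{>i_l}$. For each $l$, discard the fewer than $\theta|G|$ indices counted in that inequality. The group of each $i_l$ retains at least $m-k\theta|G|\geq R$ indices other than $i_l$.

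If the second inequality is the one violated, then the levels $j_i$ of the retained indices witness that $y$ is exceptional. So it is the first. Choose a retained index $i\neq i_l$ from the group of $i_l$, and put $x_l=y|j_i$. Then $F(x_{l'},z_l)\geq2$ for $l\leq l'$. For $l>l'$, the leaf $z_l$ extends $x_{l'}0$, and so $F(x_{l'},z_l)=0$. Reversing the indices gives a $0$-ladder of length $k$, a contradiction.
\end{proof}

\subsection{Splitting and gluing}
The next lemma is where the exponent $1/s$ comes from.

\begin{lemma}\label{lem:split}
Suppose $u_0$ and $u_1$ are spread on a nonempty set $G$. Then there are $r\in[2s-1]$ and $c\in\{0,1\}$ such that the sets
\[
G_c=\{i\in G:u_c(i)\geq r+2\}\quad\text{and}\quad G_{1-c}=\{i\in G:u_{1-c}(i)\leq r\}
\]
are nonempty and satisfy $|G_0|^{1/K}+|G_1|^{1/K}\geq|G|^{1/K}$.
\end{lemma}
\begin{proof}
The sets are nonempty for every choice of $r$ and $c$, since $r\geq1$ and $r+2\leq M-2$. Let $\mathbb P$ be the uniform measure on $G$, and suppose that for all $r$ and $c$,
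\[
\mathbb P(u_c\geq r+2)^{1/K}+\mathbb P(u_{1-c}\leq r)^{1/K}<1.
\]
Since $p^{1/K}\geq p$ on $[0,1]$, it follows that
\[
\mathbb P(u_{1-c}\leq r)<\mathbb P(u_c\leq r+1)^K\quad\text{and}\quad\mathbb P(u_c\geq r+2)<\mathbb P(u_{1-c}\geq r+1)^K.
\]
Taking $r=s$ in our supposition, one of $\mathbb P(u_0\leq s)$ and $\mathbb P(u_1\geq s+2)$ is less than $2^{-K}$. Apply the corresponding inequality $s-1$ times. For some $c$, either $\mathbb P(u_c\leq1)$ or $\mathbb P(u_c\geq2s+1)$ is then less than $2^{-K^s}=\theta$, so $u_c$ is not spread.
\end{proof}

A \emph{state} is a triple $(\rho,A,G)$, where $\rho$ is a node, $A\seq Y^*_\rho$, and $G\seq[N]$ is a nonempty set with $|\rho|\leq\min I_i$ for all $i\in G$. Its \emph{density} is $|A|/2^{t-|\rho|}$. An \emph{$r$-sequence} in the state is a sequence $(y_1,i_1),\ldots,(y_\ell,i_\ell)$ from $A\times G$ such that
\[
u_{y_p,y_q}(i_p)\geq r+2\text{ for }p<q,\quad\text{and}\quad u_{y_p,y_q}(i_p)\leq r\text{ for }p>q.
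\]
Every $r$-sequence has length less than $2k$. Otherwise the nodes $y_p|j_{i_p}$ for odd $p$ and the leaves $y_q$ for even $q$ would give an $r$-ladder of length $k$.

\begin{lemma}\label{lem:glue}
Fix $0\leq d\leq D$. Any state $(\rho,A,G)$ of density at least $2^{-(2(D-d)+1)L}$ contains $r$-sequences of lengths $\ell_r\geq1$, for $r\in[2s-1]$, such that
\[
\prod_r\ell_r\geq\min\left\{d+1,\ \left(\Big(1-\frac1D\Big)^d\frac{\theta|G|}{R}\right)^{1/K}\right\}.
\]
\end{lemma}
\begin{proof}
We use induction on $d$. If $d=0$ or $|G|<R/\theta$, sequences of length $1$ suffice. So assume neither holds, and let $\mu$ be the density of the state.\medskip

\noindent\textit{Claim 1.} There are $i\in G$ with $|G_{>i}|\geq(1-1/D)|G|$, a node $\sigma$ with $|\sigma|\in I_i$, and sets $A^c\seq A_{\sigma c}$ of density at least $\mu/4k$ in the leaves extending $\sigma c$ (for $c=0,1$), such that $u_{y,z}$ and $u_{z,y}$ are spread on $G_{>i}$ for all $(y,z)\in A^0\times A^1$.

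\noindent\textit{Proof.} Some $i\in G^*$ satisfies Lemma \ref{lem:spread}$(ii)$ for all $y$ in a set $A'\seq A$ of size at least $|A|/2k$. Start at a node of length $\min I_i$ below which $A'$ has density at least $\mu/2k$. While one child has density less than $\mu/4k$, move to the other child. Each move multiplies the density by at least $3/2$, so there are at most $2\log(2k/\mu)<W$ moves. Let $\sigma$ be the last node, and put $A^c=A'_{\sigma c}$.\clqed

By pigeonhole, there is $\Gamma\seq A^0\times A^1$ of relative size at least $\gamma=(M+1)^{-2N}$ on which $(u_{y,z},u_{z,y})$ takes a constant value $(u_0,u_1)$. Apply Lemma \ref{lem:split} on $G_{>i}$ to obtain $r^*$, $c^*$, $G_0$, and $G_1$. We view $\Gamma$ as a bipartite graph, and set $\ell=4sk$.\medskip

\noindent\textit{Claim 2.} There is $B^0\seq A^0$ with $|B^0|\geq2^{-L}|A^0|$ such that every $\ell$-tuple from $B^0$ has at least $2^{-L}|A^1|$ common neighbors in $\Gamma$.

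\noindent\textit{Proof.} Let $B^0$ be the common neighborhood of $N^4$ independent uniform elements of $A^1$. By convexity, the expectation of $|B^0|/|A^0|$ is at least $\gamma^{N^4}\geq2^{1-L}$. The probability that $B^0$ contains an $\ell$-tuple with too few common neighbors is at most $2^{t\ell-LN^4}=2^{2\ell N^9-N^{10}}\leq2^{-L}$. So some outcome has both properties.\clqed

Since $4k\leq2^L$, the induction hypothesis applies to the state $(\sigma0,B^0,G_0)$. The resulting sequences involve at most $\ell$ leaves altogether. Let $B^1\seq A^1$ be the common neighborhood of these leaves, and apply the induction hypothesis to $(\sigma1,B^1,G_1)$. Let $\Psi_0$ and $\Psi_1$ be the two products of lengths.

The $r^*$-sequence from side $c^*$, followed by the $r^*$-sequence from the other side, is an $r^*$-sequence in $(\rho,A,G)$. This is because any two leaves from opposite sides form an edge of $\Gamma$. For $r\neq r^*$, keep the longer of the two $r$-sequences. The new product of lengths is at least $\Psi_0+\Psi_1$. If some $\Psi_c\geq d$, this is at least $d+1$. Otherwise,
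\[
\Psi_0+\Psi_1\geq\left(\Big(1-\frac1D\Big)^{d-1}\frac\theta R\right)^{1/K}\big(|G_0|^{1/K}+|G_1|^{1/K}\big)\geq\left(\Big(1-\frac1D\Big)^d\frac{\theta|G|}R\right)^{1/K}.\qedhere
\]
\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{thm:main}$(a)$}}]
Apply Lemma \ref{lem:glue} with $d=D$ to the state consisting of the root, $Y^*$, and $[N]$. Since $(1-1/D)^D\geq1/4$ and $\theta N/4R\geq\theta^2N\geq D^K$, we obtain $\prod_r\ell_r\geq D$. But $\prod_r\ell_r<(2k)^{2s-1}<D$. This contradiction shows that $T_{2s+2}(k)\leq t^5$.
\end{proof}

\section{Tall trees without long ladders}\label{sec:lower}

In this section we prove Theorem \ref{thm:main}$(b)$ and $(c)$. The examples are built from matrices $G\colon[t+1]\times[t]\to\{0,\ldots,M\}$. Call $G$ \emph{standard} if
\[
1\leq G(a,j)\leq M-1\text{ for }a<j,\qquad G(j,j)=0,\qquad G(a,j)=M\text{ for }a>j.
\]
Call $G$ \emph{admissible} if $G$ or $M-G$ is standard. For $b\geq2$ and $w,y\in[b]^t$, put $\Delta(w,y)=|w\wedge y|+1$. Define $F_G$ on $([b]^t\times[t])\times[b]^t$ by
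\[
F_G((w,j),y)=G(\Delta(w,y),j).
\]

\begin{proposition}\label{prop:matrix}
Fix $s\geq0$ and $M=2s+3$, and let $k$ be sufficiently large. Then there is a standard matrix $G$ such that $F_G$ is $k$-stable for every $b$, where $\log t\geq\Omega(k)$ if $s=0$, and $\log t\geq\Omega_s((\log k)^{1+1/s}/(\log\log k)^{1/s})$ if $s\geq1$.
\end{proposition}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{thm:main}$(b)$ and $(c)$}}]
Apply Proposition \ref{prop:matrix} with $\lfloor k/M\rfloor$ in place of $k$, taking $s=0$ for part $(c)$. Let $b=2$ and identify $[2]$ with $\{0,1\}$. Then $F_G/M$ admits a $(t,1)$-tree, in which $x_\sigma=(w,|\sigma|+1)$ for any $w$ extending $\sigma1$. By Lemma \ref{lem:round}$(b)$, it omits $(k,1/\lambda)$-ladders.
\end{proof}

The entries of $G$ above the diagonal will be random, with a distribution invariant under $G\mapsto M-G$. An $r$-ladder of length $k+1$ for $F_G$ yields an $(M-2-r)$-ladder of length $k$ for $F_{M-G}$. So it suffices to bound the length of $r$-ladders for $0\leq r\leq s$, with probability $1-o(1)$, for both admissible choices of the remaining entries.

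\subsection{The exponential case}
\begin{proof}[\textnormal{\textbf{Proof of Proposition \ref{prop:matrix} for $s=0$}}]
Let $m$ be large and $t=\lfloor2^{m/5}\rfloor$. Choose the entries above the diagonal independently and uniformly from $\{1,2\}$. Suppose $x_i=(w_i,j_i)$ and $y_i$ form a $0$-ladder of length $4m$. Note that $F_G(x_i,y)$ depends only on $y|j_i$, and that $\Delta(w_{i'},y_i)\geq j_{i'}$ for $i<i'$. So the numbers $\beta_i=\Delta(y_1,y_i)$ satisfy
\[
j_2\geq\beta_2\geq j_3\geq\beta_3\geq\ldots.
\]
Moreover, $j_{i+3}<j_i$ for $i\geq2$. Otherwise $y_1,y_i,y_{i+1},y_{i+2}$ agree before coordinate $j_i$. They are pairwise distinguished by $x_i,x_{i+1},x_{i+2}$, so they are pairwise distinct in that coordinate. Then $x_{i+1}$ takes the same value on three of them, whereas it vanishes on exactly two.

Now restrict to the $m$ indices $2,6,\ldots,4m-2$. For $i<i'$ among them, $\beta_{i'}\leq j_{i'}<\beta_i\leq j_i$. Hence $\Delta(w_i,y_{i'})=\beta_{i'}$ and $G(\beta_{i'},j_i)=2$. These are $\binom m2$ distinct entries, so such a ladder exists with probability at most $t^{2m}2^{-\binom m2}=o(1)$.
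\end{proof}

\subsection{The two shapes of a ladder}
Fix an admissible $G$ and a threshold $r$. Call a value \emph{low} if it is at most $r$, and \emph{high} if it is at least $r+2$. These are the two \emph{types}.

\begin{definition}
A \emph{staircase} of length $m$ is given by rows $\beta_1<\alpha_1\leq\beta_2<\alpha_2\leq\ldots\leq\beta_m<\alpha_m$ and columns $j_1,\ldots,j_m$ such that all entries $G(\beta_{i'},j_i)$ with $i'\leq i$ have one type, and all entries $G(\alpha_i,j_i)$ have the other.

A \emph{separating tree} is a finite rooted tree in which each internal vertex has exactly two children, one low and one high. Internal vertices are labeled by rows, strictly increasing along branches, and leaves are labeled by columns. We require $G(a,j)$ to be low (resp., high) whenever a leaf labeled $j$ lies at or below the low (resp., high) child of a vertex labeled $a$.
\end{definition}

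The columns of a separating tree are distinct, and any nonempty set of its leaves induces a separating tree. In a staircase $j_i\geq\beta_i$, since $G$ is constant below the diagonal.

\begin{lemma}\label{lem:shapes}
If $F_G$ has an $r$-ladder of length $16m^3$, then $G$ has a separating tree with $m$ leaves or a staircase of length $m$.
\end{lemma}
\begin{proof}
Let $x_i=(w_i,j_i)$ and $y_i$ be the ladder, and put $\tau_i=w_i\wedge y_i$. There are either $m$ indices for which the $\tau_i$ are pairwise incomparable under $\iseq$, or $16m^2$ indices for which they are pairwise comparable.

In the first case, consider the tree spanned by these $\tau_i$. If $i<i'$ and $\tau_i,\tau_{i'}$ first differ in coordinate $a$, then $G(a,j_i)=F_G(x_i,y_{i'})$ is high and $G(a,j_{i'})=F_G(x_{i'},y_i)$ is low. So at each branching, indices below different children have opposite types. It follows that there are exactly two children, each of a single type, and we have a separating tree.

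In the second case, fix $p\in[b]^t$ extending all these $\tau_i$. For $w\neq p$, let $\pi(w)$ be the shortest prefix of $w$ which is not a prefix of $p$, and put $\pi(p)=p$. Then $\pi(w_i)\neq\pi(y_i)$ unless $w_i=y_i=p$. Color the strings $\pi(w)\neq p$ red or blue at random, and give $p$ both colors. For some coloring, there are $4m^2\geq m^2+1$ indices with $\pi(w_i)$ red and $\pi(y_i)$ blue. For such indices,
\[
F_G(x_i,y_{i'})=G\big(\min\{\Delta(w_i,p),\Delta(y_{i'},p)\},j_i\big).
\]
In particular, the numbers $\Delta(y_i,p)$ are distinct. By the Erd\H os--Szekeres theorem, $m+1$ of them form a monotone subsequence. List these as $\beta_1<\ldots<\beta_{m+1}$, with corresponding leaves $y'_1,\ldots,y'_{m+1}$. For each $i\leq m$, some remaining element $(w,j)$ of the ladder has one type on $y'_1,\ldots,y'_i$ and the other on $y'_{i+1}$, with the types independent of $i$. Then $\Delta(w,p)>\beta_i$. Take $j$ as the $i$th column and $\alpha_i=\min\{\Delta(w,p),\beta_{i+1}\}$.
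\end{proof}

\subsection{The random matrix}
Fix $s\geq1$ and a large integer $n$. Set
\[
B=n^{n^s},\qquad t=B^n,\qquad p_r=n^{-n^{s+1-r}}\ \ (2\leq r\leq s),\qquad p_{s+1}=\tfrac12.
\]
For $u<v$ in $[B]$, choose $h(u,v)\in\{2,\ldots,M-2\}$ independently, with the distribution that is invariant under $h\mapsto M-h$ and has $\mathbb P(h(u,v)\leq r)=p_r$ for $2\leq r\leq s+1$. Independently, \emph{mark} each pair $a<j$ in $[t]$ with probability $1/B$.

Identify $[t]$ with $[B]^n$ in lexicographic order. A \emph{block} is the set of elements with a given prefix. Each block of size greater than $1$ is divided into $B$ \emph{sub-blocks}, indexed by the next \emph{digit}. For $a<j$, let $\bar h(a,j)=h(u,v)$, where $u<v$ are the digits at which $a$ and $j$ first differ. Define
\[
G(a,j)=\begin{cases}1&\text{if $(a,j)$ is marked and $\bar h(a,j)=2$,}\\ M-1&\text{if $(a,j)$ is marked and $\bar h(a,j)=M-2$,}\\ \bar h(a,j)&\text{otherwise.}\end{cases}
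\]

Fix $0\leq r\leq s$. Put $r^+=\max\{r+1,2\}$ and $H=\lceil8p_{r^+}^{-1}\log B\rceil$. Then
\begin{equation}\label{eq:H}
\log H\leq O_s(n^{s+1-r^+}\log n),\quad\text{and hence}\quad (16H)^n\leq B^{O_s(1)}.
\end{equation}
Call a pair $a<j$ \emph{dark} if $\bar h(a,j)\leq r^+$. The following fails with probability at most $2B^{2H}(1-p_{r^+})^{H^2}=o(1)$, so we assume it from now on.
\begin{enumerate}
\item[$(*)$] If $U,V\seq[B]$ have size $H$ and $\max U<\min V$, then on $U\times V$ the function $h$ takes both a value at most $r^+$ and a value greater than $r^+$.
\end{enumerate}
When $r\geq1$, low entries above the diagonal are dark and high ones are not. Together with the constancy of $G$ below the diagonal, this gives the following.
\begin{enumerate}
\item[$(**)$] Suppose $r\geq1$. A column outside a block cannot be low at one row of the block and high at another. A row outside a block cannot be low at one column of the block and high at another.
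\end{enumerate}

\begin{lemma}\label{lem:stairs}
With probability $1-o(1)$, every staircase has length at most $B^{O_s(1)}$.
\end{lemma}
\begin{proof}
Put $S=B(2H)^n$.\medskip

\noindent\textit{Claim 1.} Suppose $\beta_1<\ldots<\beta_m$ and $j_i\geq\beta_i$ are elements of $[t]$, and that, for $i<m$, $j_i$ lies in every block containing both $\beta_i$ and $\beta_{i+1}$. If the pairs $(\beta_{i'},j_i)$ with $i'<i$ are all dark or all not dark, then $m\leq S$.

\noindent\textit{Proof.} Call a block crowded if it contains two of the $\beta_i$. Such a block contains $\beta_i$, $\beta_{i+1}$, and $j_i$ for some $i$. By $(*)$, each block has fewer than $2H$ crowded sub-blocks. So there are at most $(2H)^n$ crowded blocks. If $m\geq2$, each $\beta_i$ is alone in some sub-block of a crowded block.\clqed

If $r\geq1$ then, by $(**)$, Claim 1 applies to any staircase. So suppose $r=0$, and consider a staircase of length $2m$, where $m=\lceil16SB\log t\rceil$. There are no low entries above the diagonal. Thus $G(\beta_1,j_2)$ is high, each $G(\alpha_i,j_i)$ is low, and $j_i\leq\alpha_i$. Keeping every second index and renumbering, we obtain
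\[
\beta_1\leq j_1<\beta_2\leq j_2<\ldots<\beta_m\leq j_m
\]
such that no pair $(\beta_{i'},j_i)$ with $i'<i$ is both dark and marked.

For any sequence ordered in this way, Claim 1 shows that among any $S+1$ indices there is a dark pair. By Tur\'an's theorem there are at least $m^2/4S$ dark pairs. The marks are independent of $h$, so the probability that some such sequence has no marked dark pair is at most $t^{2m}e^{-m^2/(4SB)}=o(1)$. Finally, $m\leq B^{O_s(1)}$ by \eqref{eq:H}.
\end{proof}

\begin{lemma}\label{lem:trees}
With probability $1-o(1)$, every separating tree has at most $B^{O_s(1)}$ leaves.
\end{lemma}
\begin{proof}
Suppose first that $r=0$. The columns below the low child of a vertex labeled $a$ are at most $a$, so later rows cannot separate them. Hence every low child is a leaf. If the tree has rows $a_1<\ldots<a_{m-1}$, we get a staircase of length $m-2$ by taking $\beta_i=a_i$, $\alpha_i=a_{i+1}$, and the low leaf at $a_{i+1}$ as $j_i$. So Lemma \ref{lem:stairs} applies.

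Now assume $r\geq1$. For a vertex $v$, let $\lo(v)$ be the number of steps to a low child on the path from the root to $v$. An \emph{incidence} is a pair consisting of an internal vertex and a leaf at or below its low child. So the number of incidences is the sum of $\lo(v)$ over the leaves. Put $z=1/(8H)$.

Call a separating tree \emph{transversal} if its columns lie in distinct sub-blocks of one block. By $(**)$ its rows lie in that block too. So each vertex has a digit, namely the index of the sub-block containing its label.\medskip

\noindent\textit{Claim 1.} A transversal tree has the following properties.
\begin{enumerate}[$(i)$]
\item Below an internal vertex with digit $u$, at most two leaves have digit at most $u$.
\item A branch contains at most two internal vertices with a given digit.
\item The sum of $z^{\lo(v)}$ over all vertices $v$ is at most $8H$.
\end{enumerate}

\noindent\textit{Proof.} For $(i)$, at most one leaf has digit $u$, and two leaves with smaller digits could not be separated at or below this vertex. For $(ii)$, consider the step taken by the branch at its first internal vertex with digit $u$. At any later internal vertex with digit $u$, the child of the opposite type must be the leaf with digit $u$, by $(**)$. That leaf has only one parent.

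For $(iii)$, suppose there are $4H$ internal vertices, with rows $a_1<\ldots<a_{4H}$, each the high child of the one before. Choose a leaf $j_i$ at or below the low child of the $i$th. Then $G(a_{i'},j_i)$ is high for $i'<i$, and $j_i\geq a_{i-1}$ for $i\geq2$. By $(ii)$, the rows $a_1,\ldots,a_{2H}$ have at least $H$ distinct digits, and these are all less than the $H$ distinct digits of $j_{3H+1},\ldots,j_{4H}$. This contradicts $(*)$. So a path of high steps has at most $4H$ vertices. It follows that at most $(4H)^{d+1}$ vertices have $\lo(v)=d$, which gives $(iii)$.\clqed

\noindent\textit{Case 1: $2\leq r\leq s$.} Consider a transversal tree with $m$ leaves. By $(i)$, all but $2m$ of its incidences give a pair of digits $u<v$ with $h(u,v)\leq r$. By $(ii)$, each pair arises at most twice. There are at most $4^mB^{2m}\leq B^{3m}$ binary trees with $m$ leaves labeled by digits, and $p_r^{4mn^{r-1}}=B^{-4m}$. So with probability $1-o(1)$, for all $m$, every such tree has at most $8mn^{r-1}+2m\leq10mn^{r-1}$ incidences. Half of its leaves then have $\lo(v)\leq20n^{r-1}$. By $(iii)$ and \eqref{eq:H},
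\[
m\leq\Phi:=2(8H)^{20n^{r-1}+1}\leq B^{O_s(1/n)}.
\]
Therefore the columns of an arbitrary separating tree meet at most $\Phi$ sub-blocks of each block, and there are at most $\Phi^n\leq B^{O_s(1)}$ of them.\medskip

\noindent\textit{Case 2: $r=1$.} Here low entries are rare because of the marks, which ignore the blocks. We first extend $(iii)$ to all trees.\medskip

\noindent\textit{Claim 2.} If the columns of a separating tree $\mathcal T$ lie in a block of size $B^i$, then the sum of $z^{\lo(v)}$ over its leaves is at most $(16H)^i$.

\noindent\textit{Proof.} We use induction on $i$, the case $i=0$ being trivial. For each digit $u$ that occurs, let $\mathcal T_u$ be the tree induced by the leaves in sub-block $u$, let $\rho_u$ be its root, and choose one of its leaves $v_u$. For any leaf $v$ of $\mathcal T_u$ we have $\lo_{\mathcal T}(v)\geq\lo_{\mathcal T}(\rho_u)+\lo_{\mathcal T_u}(v)$. So it suffices to show that $\sum_uz^{\lo_{\mathcal T}(\rho_u)}\leq16H$.

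The leaves $v_u$ induce a transversal tree $\mathcal T^*$. Let $\nu_u$ be the first vertex of $\mathcal T^*$ on the path from $\rho_u$ to $v_u$. Then $\lo_{\mathcal T^*}(\nu_u)\leq\lo_{\mathcal T}(\rho_u)$. If $\nu_u$ is internal then so is $\rho_u$, whose row lies in sub-block $u$ by $(**)$. In that case $\nu_u$ has digit at least $u$. So by $(i)$, each vertex equals $\nu_u$ for at most two values of $u$. Now apply $(iii)$.\clqed

Consider a separating tree with $m$ leaves. Below a vertex labeled $a$, at most two leaves have column at most $a$. So all but $2m$ incidences give distinct marked pairs. There are at most $4^m(t+1)^{2m}\leq t^{3m}$ labeled binary trees with $m$ leaves, and $B^{-4mn}=t^{-4m}$. So with probability $1-o(1)$, for all $m$, every such tree has at most $6mn$ incidences. Half of its leaves then have $\lo(v)\leq12n$. By Claim 2 and \eqref{eq:H}, $m\leq2(8H)^{12n}(16H)^n\leq B^{O_s(1)}$.
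\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Proposition \ref{prop:matrix} for $s\geq1$}}]
By Lemmas \ref{lem:shapes}, \ref{lem:stairs}, and \ref{lem:trees}, there is an integer $C\leq O_s(1)$ such that, for all large $n$, some standard $G$ makes $F_G$ $B^C$-stable for every $b$. Choose the largest $n$ with $B^C\leq k$. Then $n^s\log n=\Theta_s(\log k)$, and so $n=\Theta_s((\log k/\log\log k)^{1/s})$. Since $\log t=n\log B$, the result follows.
\end{proof}

\section{The number of parts in analytic stable regularity}\label{sec:reg}

A tall tree does not by itself force many almost constant pairs, since the nodes deep in the tree might be absorbed into the errors. To prevent this, we let every point act as a node toward one third of the domain and as a leaf toward another third.

Fix a standard matrix $G$ and integers $b\geq2$ and $c\geq1$. Let $V$ consist of $c$ copies of each triple $(w,j,i)\in[b]^t\times[t]\times\mathbb Z/3\mathbb Z$. We call $w$ the \emph{address} and $i$ the \emph{role} of such a point. Define a symmetric function $\tilde F$ on $V\times V$ by
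\[
\tilde F\big((w,j,i),(w',j',i+1)\big)=G(\Delta(w,w'),j),
\]
with $\tilde F=0$ on pairs having the same role. If $F_G$ is $k$-stable then $\tilde F$ is $9k$-stable. Indeed, a ladder of length $9k$ contains one of length $k$ in which the roles on each side are constant, and this ladder or its reversal is a ladder for $F_G$.

\begin{proposition}\label{prop:parts}
Set $\gamma=1/(200t^2b)$ and suppose $0<\e\leq\gamma^4$. Let $\mathcal P$ and $\mathcal Q$ be partitions of $V$. Suppose that, with respect to $\tilde F/M$, either all pairs in $\mathcal P\times\mathcal Q$ are $\e$-almost $1$-constant, or all parts of $\mathcal P$ and $\mathcal Q$ are $(1,\e)$-good. Then $|\mathcal P|,|\mathcal Q|\geq b^t/6$.
\end{proposition}
\begin{proof}
For $P\seq V$, let $P_\sigma$ be the set of points in $P$ whose address extends $\sigma$. Split each part of each partition by role. Call a resulting set a \emph{piece} if it contains at least a $\gamma$ fraction of its part.

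To each piece $P$ we assign a string $\sigma(P)$. Begin with the empty string. At a string $\sigma$ of length less than $t$, take a child $\tau$ maximizing $|P_\tau|$. Move to $\tau$ if $|P_\sigma\backslash P_\tau|\leq\gamma|P|$, and otherwise stop. Then $|P_{\sigma(P)}|\geq(1-t\gamma)|P|\geq|P|/2$. If we stop at a string $\sigma$ of length less than $t$, then
\begin{equation}\label{eq:stop}
|P_\tau|\geq\gamma|P|\quad\text{and}\quad|P_\sigma\backslash P_\tau|\geq\gamma|P|.
\end{equation}
Call a point \emph{stray} if, for one of the two partitions, it lies in no set $P_{\sigma(P)}$. At most $2(3+t)\gamma|V|\leq8t\gamma|V|$ points are stray.

For a nonempty string $\tau$ and a role $i$, let $V(\tau,i)$ be the set of points $(w,|\tau|,i)$ with $\tau\iseq w$. These sets partition $V$, and $|V(\tau,i)|=|V|/(3tb^{|\tau|})$. Call such a set \emph{spoiled} if more than half of it is stray. Call an address $w$ \emph{clean} if no set $V(\tau,i)$ is spoiled for which the parent of $\tau$ is a prefix of $w$. A spoiled set affects a $3tb|V(\tau,i)|/|V|$ fraction of the addresses. So the fraction of addresses that are not clean is at most $6tb\cdot8t\gamma\leq1/4$.\medskip

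\noindent\textit{Claim 1.} If $w$ is clean, then no $\sigma(P)$ is a proper prefix of $w$.

\noindent\textit{Proof.} Suppose otherwise, and choose a piece $P$, from either partition, for which $\sigma=\sigma(P)$ is the shortest such prefix. Let $i+1$ be the role of $P$, and let $\tau$ be as in \eqref{eq:stop}. Each point of $V(\tau,i)$ takes the value $M$ on $P_\tau$ and the value $0$ on $P_\sigma\backslash P_\tau$. So the part containing $P$ is not $(1,\e)$-good.

Now consider the pieces $Q$ of the other partition which contain a non-stray point of $V(\tau,i)$. For these, $\sigma(Q)$ is comparable with $\tau$, and thus extends $\sigma$ by minimality. So their total size is at most $2|V_\sigma|=6tb|V(\tau,i)|$. They cover at least half of $V(\tau,i)$, since $w$ is clean. Hence one of them satisfies $|Q\cap V(\tau,i)|\geq|Q|/(12tb)\geq\gamma|Q|$. On the product of the parts containing $P$ and $Q$, each of the values $0$ and $M$ now has density at least $\gamma^4$. So this pair is not $\e$-almost $1$-constant. Thus both alternatives in the hypothesis fail, a contradiction.\clqed

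At least $(3/4-8t\gamma)b^t\geq b^t/2$ addresses are clean and belong to a non-stray point. By Claim 1, each of these equals $\sigma(P)$ for some piece $P$ of each partition. Since a part contains at most three pieces, the result follows.
\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{thm:reg}}}]
Part $(a)$. By \cite[Theorem 1.13$(a)$]{CT2} and its proof, if $f$ and $f^{opp}$ omit $(t,\delta')$-trees, then $X$ and $Y$ have partitions into at most $(9/\e)^{2t}$ sets which are $(\delta',\e)$-good, with all pairs $\e$-almost $2\delta'$-constant. Take $\delta'=(2s+2)\delta$ and $t=T_{2s+2}(k)$, and apply Theorem \ref{thm:main}$(a)$.

Parts $(b)$ and $(c)$. Let $G$ be given by Proposition \ref{prop:matrix} with $\lfloor k/9M\rfloor$ in place of $k$, taking $s=0$ for part $(c)$. Set $b=\lfloor\e^{-1/4}/(200t^2)\rfloor$, let $c$ be arbitrary, and put $f=\lambda\delta\tilde F/M$. By Lemma \ref{lem:round}$(b)$, $f$ omits $(k,\delta)$-ladders. By Proposition \ref{prop:parts}, the partitions in $(i)$ and $(ii)$ have at least $b^t/6$ parts. For small $\e$ this exceeds $(1/\e)^{t/5}$, so we may take $E=t/5$.
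\end{proof}

\end{document}
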